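# Aubin's theorem on scalar curvature in conformal normal coordinates: exact formula, optimal range, and infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubin's theorem says that, in conformal normal coordinates, $\Delta^{\omega+1}R(p)<0$ if the Weyl tensor vanishes to finite order $\omega$ at $p$ and $\nabla^\omega R(p)=0$. We compute $\Delta^{\omega+1}R(p)$ exactly, with no assumption on $R$, and find all pairs $(n,\omega)$ for which that assumption can be dropped. It can be dropped for every $\omega$ if and only if $n\le 9$. We then prove a sharp inequality on individual geodesic spheres that implies Aubin's theorem and also applies when $\omega=\infty$. The same method gives a rigidity theorem: a complete manifold with $R\ge0$ is flat if its exponential map at one point has Jacobian at least $1$. Finally, we repair a step in the application of Aubin's theorem to the Hebey–Vaugon conjecture.

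## 1. Introduction

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge4$, with scalar curvature $R$, Weyl tensor $W$ and $\Delta=\operatorname{tr}\nabla^2$. Fix $p\in M$, use normal coordinates at $p$, and put $r=|x|$. Set
$$\omega=\inf\{i:\nabla^iW(p)\ne0\},\qquad m=n-1,\qquad \nu=\tfrac n2,\qquad \lambda_l=l(l+n-2).$$
We write $\langle\cdot\rangle_r$ for the average over the geodesic sphere of radius $r$.

### Known results

**Aubin's theorem** ([A]; detailed proof by Madani [M3]). *Suppose that $\omega<\infty$, that $\det g=1+O(r^N)$ with $N$ large, and that $\nabla^\omega R(p)=0$. Then $\Delta^{\omega+1}R(p)<0$, and $\langle R\rangle_r<0$ for small $r$.*

For $\omega=0$, Lee and Parker [LP] have the identity $\Delta R(p)=-\frac16|W(p)|^2$. The cases $\omega=1,2$ are due to Hebey and Vaugon [HV]. For $\nabla^\omega R(p)\neq0$, an upper bound for the leading term of $\langle R\rangle_r$ is stated in [M1]. It needs a correction, explained in Section 6.

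The quadratic part of the scalar curvature is also central to the work of Brendle [Br], Khuri–Marques–Schoen [KMS] and Gong–Kim–Wei [GKW] on energy and Pohozaev forms. The decomposition of metric jets used below is known from that work; see in particular [GKW]. All these results concern finite jets of the metric.

### New results

Suppose $\omega<\infty$ and $\det g=1+O(r^{2\omega+5})$, and put $k=\omega+2$. Then $\nabla^\omega \mathrm{Rm}(p)$ splits orthogonally into $O(n)$-irreducible components
$$T_l\ \ (l=k-2j),\qquad V_l\ \ (l=k-1-2j),\qquad S_l\ \ (l=k-2-2j),$$
where $j\ge0$ and $l\ge2$ (Section 3). Their Young diagrams are $(l,2)$, $(l,1)$ and $(l)$. Let $F_l$ be the degree-$l$ spherical harmonic component of the degree-$\omega$ Taylor term of $R$. Then $S_l=0$ if and only if $F_l=0$.

**Theorem 1 (exact formula).** *In this setting, with no assumption on $R$,*
$$\Delta^{\omega+1}R(p)=-c_\omega\Big(\sum_l\rho^T_l|T_l|^2+\sum_l\rho^V_l|V_l|^2+\sum_l\rho^S_l|S_l|^2\Big),\qquad c_\omega=2^{\omega-1}\frac{\omega+1}{\omega+3},$$
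*where*
$$\rho_l^T=\binom{\nu+k-1}{j}\frac{k^2+\lambda_l}{k(n+2k-2)},\qquad \rho^V_l=\binom{\nu+k-2}{j},$$
$$\rho^S_l=\binom{\nu+k-3}{j}\,\frac{n+2k-4}{k}\cdot\frac{(n-1)k^2-(n-3)\lambda_l}{(n-1)k^2-\lambda_l}.$$
*Moreover, $\langle R\rangle_r=C\,\Delta^{\omega+1}R(p)\,r^{2\omega+2}+O(r^{2\omega+3})$ with $C=C(n,\omega)>0$.*

For $\omega=0$ this is the Lee–Parker identity.

**Corollary 2 (optimal range and optimal constant).**

(a) *The inequality $\Delta^{\omega+1}R(p)<0$ holds for all such metrics, with no assumption on $R$, if and only if*
$$\omega\le1\qquad\text{or}\qquad (n-1)(\omega+2)^2>(n-3)\,\omega\,(\omega+n-2).$$
*In particular, it holds for every $\omega$ exactly when $n\le9$. For $n=10$ it can fail exactly when $3\le\omega\le7$. In every dimension it holds when $\omega\ge(n^2-9n+10)/2$.*

(b) *For any $n$ and $\omega$, it suffices to assume $F_l=0$ for those $l$ with $(n-3)\lambda_l\ge(n-1)k^2$.*

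(c) *Under Aubin's hypothesis $\nabla^\omega R(p)=0$,*
$$\Delta^{\omega+1}R(p)\le-c_\omega|\nabla^\omega \mathrm{Rm}(p)|^2\le-c_\omega|\nabla^\omega W(p)|^2 .$$
*Equality holds throughout if and only if $\nabla^\omega\mathrm{Ric}(p)=0$. This case occurs for every $n$ and $\omega$.*

The next theorem involves no vanishing order and has no remainder term. By Cao [Ca] and Günther [Gü], every conformal class contains a metric with $\det g=1$ near $p$. Let $A^\circ$ be the trace-free second fundamental form of the geodesic spheres, and put $\operatorname{Var}_r(R)=\langle (R-\langle R\rangle_r)^2\rangle_r$.

**Theorem 3 (all orders, including infinite order).** *For each $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property. If $r<\operatorname{inj}(p)$, and if $\det g=1$ and $|\mathrm{Rm}|\le\delta r^{-2}$ on $B_r(p)$, then*
$$\langle R\rangle_r\le-(1-\varepsilon)\langle|A^\circ|^2\rangle_r+(K_n+\varepsilon)\,r^2\operatorname{Var}_r(R),\qquad K_n=\frac{n-3}{4(n-2)(n+1)}.$$
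*Neither of the constants $1$ and $K_n$ can be improved.*

The curvature bound holds automatically for small $r$. Under Aubin's hypotheses one can reduce to $\det g=1$ (Section 3). Then $\langle|A^\circ|^2\rangle_r\asymp r^{2\omega+2}$ and $r^2\operatorname{Var}_r(R)=O(r^{2\omega+4})$, so Theorem 3 implies his theorem.

If $\det g=1$ and $R\ge0$ near $p$, Aubin's theorem shows only that $\omega=\infty$. In fact the metric is flat near $p$, and $\det g\ge1$ is enough.

**Theorem 4 (rigidity).** *Let $g_f=dr^2+f(r)^2\sigma$ be a smooth rotationally symmetric metric on $B_\varrho\subset T_pM$, where $\sigma$ is the round metric and $0<\varrho\le\infty$. Let $R_f$ be its scalar curvature. Suppose that $\exp_p$ is defined on $B_\varrho$ and satisfies there*
$$R\circ\exp_p\ge R_f,\qquad \operatorname{Jac}(\exp_p)\ge (f(r)/r)^{n-1}.$$
*Then $\exp_p^*g=g_f$ on $B_\varrho$. In particular, a complete manifold with $R\ge0$ and $\operatorname{Jac}(\exp_p)\ge1$ on $T_pM$ for one point $p$ is flat.*

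For space forms, and with a Ricci bound in place of the scalar bound, this is the equality case of Bishop's theorem. Known volume comparisons for scalar curvature assume closeness to a model [Y] or a Ricci bound [JLW]. Cheng's local rigidity theorem [Ch] assumes an isoperimetric inequality. Theorem 4 has none of these assumptions.

To my knowledge, Theorems 1, 3 and 4 and the classification in Corollary 2 are new.

The inequality in Corollary 2(c), though not its optimality, can also be extracted from the proof in [M3] by keeping the terms containing $|\nabla^\omega\mathrm{Rm}|^2$. This gives exactly $c_\omega$ once the factor $\frac12$ in entry $\mathcal B_{24}$ of its table is corrected to $\frac14$. (The Bianchi identity is used twice in that entry.)

## 2. Preliminaries

On the unit sphere $(\mathbb S^m,\sigma)$, $\langle\cdot\rangle$ denotes the average, and $\|\cdot\|$ is the corresponding $L^2$ norm.

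### Polar coordinates

Given a positive function $f(r)$, write
$$g=dr^2+f^2e^{2u/m}\gamma_r,\qquad dv_{\gamma_r}=dv_\sigma .$$
The geodesic sphere $\Sigma_r$ has $\operatorname{tr}A=mf'/f+u'$ and $|A^\circ|^2=\frac14|\partial_r\gamma_r|^2_{\gamma_r}$. The Gauss and Riccati equations give
$$R_{\Sigma_r}=R+2\partial_r\operatorname{tr}A+(\operatorname{tr}A)^2+|A|^2.$$
Subtracting the same identity for $g_f$ gives
$$f^{-2}\big(e^{-2u/m}R_{\gamma_r}-m(m-1)\big)=R-R_f+|A^\circ|^2+2u''+2n\frac{f'}fu'+\frac nm(u')^2. \tag{1}$$
If $\det g=1$, we take $f=r$ and $u=0$, and obtain
$$R_{\gamma_r}-m(m-1)=r^2\big(R+|A^\circ|^2\big). \tag{2}$$

### Tensor harmonics

We use the following standard facts [RO, Bo]. For $m\ge3$, the space of trace-free symmetric two-tensors on $\mathbb S^m$ is the $L^2$-orthogonal sum, over $l\geq2$, of the following spaces. They are nonzero, irreducible and pairwise inequivalent $O(n)$-modules.

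* $\mathcal T_l$ consists of divergence-free tensors whose Cartesian components are spherical harmonics of degree $l$. On it, $\nabla^*\nabla=\lambda_l-2$.
* $\mathcal V_l$ consists of the tensors $\mathcal L_X\sigma$, where $X$ is a harmonic, divergence-free, homogeneous polynomial vector field of degree $l$ with $x\cdot X=0$. On it, $\nabla^*\nabla=\lambda_l-m-2$.
* $\mathcal S_l$ consists of the trace-free Hessians $(\nabla^2Y)^\circ$ of spherical harmonics $Y$ of degree $l$. On it, $\nabla^*\nabla=\lambda_l-2m$.

The linearized scalar curvature $\operatorname{div}\operatorname{div}h$ vanishes on $\mathcal T_l$ and $\mathcal V_l$. For $h=(\nabla^2Y)^\circ\in\mathcal S_l$, Bochner's formula gives
$$\operatorname{div}\operatorname{div}h=\mu_lY,\qquad\|h\|^2=\mu_l\|Y\|^2,\qquad\mu_l=\tfrac{m-1}m\lambda_l(\lambda_l-m)>0. \tag{3}$$

Define $\mathcal Ah=2\frac d{ds}\big|_{s=0}\mathrm{Ric}^\circ(\sigma+sh)$. It acts on the three spaces by the scalar
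$$\alpha=\lambda_l\ \text{ on }\mathcal T_l,\qquad\alpha=0\ \text{ on }\mathcal V_l,\qquad\alpha=-\tfrac{m-2}m\lambda_l\ \text{ on }\mathcal S_l. \tag{4}$$
Indeed, $\mathcal A=\nabla^*\nabla+2$ on trace-free divergence-free tensors, and $\mathcal A$ annihilates Lie derivatives of $\sigma$. For the last case, use $\mathcal A(\phi\sigma)=-(m-2)(\nabla^2\phi)^\circ$ and $(\nabla^2Y)^\circ=\nabla^2Y+\frac{\lambda_l}mY\sigma$.

For trace-free $h$, the metrics $\gamma=\sigma e^{sh}$ all have the same volume form. Hence the derivative of $\langle R_\gamma\rangle$ in $s$ is minus the average of the inner product of $\mathrm{Ric}^\circ(\gamma)$ and $\partial_s\gamma$. It follows that
$$\langle R_{\sigma e^h}\rangle=m(m-1)-\tfrac14\langle\mathcal Ah\cdot h\rangle+O(\|h\|_{C^2}^3). \tag{5}$$

## 3. Proofs of Theorem 1 and Corollary 2

Let $\mathcal H_k$ be the space of symmetric matrices $H$ of homogeneous polynomials of degree $k$ with $Hx=0$ and $\operatorname{tr}H=0$. The restriction $h$ of $H$ to $\mathbb S^m$ is a trace-free tangential tensor.

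We use the Fischer product
$$\Big(\sum a_\beta x^\beta,\sum b_\beta x^\beta\Big)_F=\sum\beta!\,a_\beta b_\beta,$$
summed over tensor components. For this product, $\partial_i$ is adjoint to multiplication by $x_i$. If $q$ is homogeneous of degree $d$, then $|\partial^dq|^2=d!\,\|q\|_F^2$. If $q$ is also harmonic, then
$$\|r^{2i}q\|_F^2=2^{d+2i}\,i!\,(\nu)_{d+i}\,\|q\|^2,\qquad(\nu)_s=\nu(\nu+1)\cdots(\nu+s-1). \tag{6}$$
This follows by iterating $\|\partial q\|^2=d(n+2d-2)\|q\|^2$ and $\Delta(r^{2i}q)=4i(\nu+d+i-1)r^{2i-2}q$.

**Lemma 5.** *Restriction identifies $\mathcal H_k$ with the sum of the spaces $\mathcal T_{k-2j}$, $\mathcal V_{k-1-2j}$ and $\mathcal S_{k-2-2j}$, with $j\ge0$ and index $l\ge2$. On these three types of summand,*
$$\|H\|_F^2=2^k\,j!\,(\nu)_{l+j}\,\kappa\,\|h\|^2,\qquad\text{where}\quad\kappa=1,\quad\frac k2,\quad\frac14\Big(k^2-\frac{\lambda_l}m\Big)\quad\text{respectively}.$$

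*Proof.* Let $h\neq0$ belong to $\mathcal T_l$, $\mathcal V_l$ or $\mathcal S_l$. Expand its Cartesian components in spherical harmonics as $h=\sum_dh_d$, and put $w_d=\|h_d\|^2/\|h\|^2$. Differentiating $hx=0$ shows that $\sum_{i,j}|\nabla (h_{ij})|^2=|\nabla h|^2+2|h|^2$. Therefore
$$\sum_d w_d=1,\qquad\sum_d w_d\lambda_d=2+(\text{the eigenvalue of }\nabla^*\nabla\text{ on }h). \tag{7}$$
Recall that, for $q$ harmonic of degree $d$, the restriction of $x_iq$ has components of degrees $d\pm1$. The lower one is $\partial_iq/(n+2d-2)$.

On $\mathcal T_l$ we have $w_l=1$.

On $\mathcal V_l$ we have $h_{ij}=\partial_iX_j+\partial_jX_i-(l-1)(x_iX_j+x_jX_i)$. Only $d=l\pm1$ occur, and (7) gives
$$w_{l+1}=\frac{l-1}{n+2l-2}>0.$$

On $\mathcal S_l$, extend $Y$ as a harmonic polynomial. Then $h$ is the pointwise orthogonal projection of $\partial^2Y$ onto trace-free tangential tensors:
$$h=\partial^2Y-(l-1)(x\otimes\partial Y+\partial Y\otimes x)+l(l-1)Y\Big(x\otimes x+\frac{I-x\otimes x}m\Big).$$
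Only $d=l-2,l,l+2$ occur, and $h_{l-2}=a\,\partial^2Y$ for a constant $a$. Since $\|h\|^2=\langle h\cdot\partial^2Y\rangle=a\|\partial^2Y\|^2$, we obtain from (3)
$$w_{l-2}=\frac{\|h\|^2}{\|\partial^2Y\|^2}=\frac{(n-2)(n+l-2)(n+l-1)}{(n-1)(n+2l-2)(n+2l-4)}.$$
With $b=\nu+l$, equation (7) gives
$$b\,w_{l+2}=(b-2)w_{l-2}-\frac{n-2}2=\frac{(n-2)\,l(l-1)}{2(n-1)(n+2l-2)}>0.$$

A function on $\mathbb S^m$ extends to a homogeneous polynomial of degree $k$ exactly when its harmonic degrees lie in $\{k,k-2,\dots\}$. Since $\mathcal H_k$ is an $O(n)$-submodule, the first assertion follows.

Now apply (6). On $\mathcal T_l$ we get $\kappa=1$. On $\mathcal V_l$,
$$\kappa=(j+1)w_{l-1}+(\nu+l+j)w_{l+1}=j+1+\tfrac{l-1}2=\tfrac k2 .$$
On $\mathcal S_l$,
$$\begin{aligned}\kappa&=(j+1)(j+2)w_{l-2}+(j+1)(b+j)w_l+(b+j)(b+j+1)w_{l+2}\\&=(j+1)(b+j)+(b-1)(b-2)w_{l-2}-\tfrac{n-2}2(b+j).\end{aligned}$$
Substituting $2(j+1)=k-l$ and $2(b+j)=n+k+l-2$ gives $4\kappa=k^2-\lambda_l/m$. ∎

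The linearized curvature of the Euclidean metric in the direction $H$ is
$$\mathrm{Rm}(H)_{iajb}=\tfrac12(\partial_a\partial_jH_{ib}+\partial_i\partial_bH_{aj}-\partial_a\partial_bH_{ij}-\partial_i\partial_jH_{ab}).$$
Let $W(H)$ be its Weyl part. Both maps are $O(n)$-equivariant, so different summands of $\mathcal H_k$ have orthogonal images.

**Lemma 6.** *On each summand of $\mathcal H_k$,*
$$\|\mathrm{Rm}(H)\|_F^2=k(k+1)\|H\|_F^2,\qquad\|W(H)\|_F^2=\frac{(n-3)k^2+\alpha}{n-2}\|H\|_F^2 .$$
*In particular, $H\mapsto W(H)$ is injective.*

*Proof.* If $Z$ has the symmetries of a curvature tensor, adjointness gives
$$(Z,\mathrm{Rm}(H))_F=-2\,(x^ax^bZ_{iajb},H_{ij})_F. \tag{8}$$
Euler's identity and $Hx=0$ give $x^ax^b\mathrm{Rm}(H)_{iajb}=-\frac12k(k+1)H_{ij}$. This proves the first formula.

For the second, pass to the conformal cylinder metric $dt^2+\sigma+s\,e^{kt}h$, where $t=\log r$. The first variation in $s$ of $\mathrm{Rm}(\cdot,\partial_t,\cdot,\partial_t)$ is $-\frac12k^2e^{kt}h$. That of the trace-free part of the tangential Ricci tensor is $\frac12(\alpha-k^2)e^{kt}h$. The tensor $W(\cdot,\partial_t,\cdot,\partial_t)$ is the tangential trace-free part of $\mathrm{Rm}(\cdot,\partial_t,\cdot,\partial_t)-\mathrm{Ric}/(n-2)$. By conformal covariance,
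$$x^ax^bW(H)_{iajb}=-\frac{(n-3)k^2+\alpha}{2(n-2)}H_{ij}.$$
Now take $Z=W(H)$ in (8). The coefficient $(n-3)k^2+\alpha$ is positive, because $\lambda_l\le ml^2<mk^2$ on the summands $\mathcal S_l$. ∎

**Proof of Theorem 1.** By Gauss's lemma, $(\log g)x=0$. Also $\operatorname{tr}\log g=O(r^{2\omega+5})$. Replace $\log g$ by its Taylor polynomial of degree $2\omega+4$. The coordinates remain normal, and now $\det g=1$. This changes neither $\nabla^\omega\mathrm{Rm}(p)$ nor $\Delta^{\omega+1}R(p)$, and it changes $\langle R\rangle_r$ only by $O(r^{2\omega+3})$.

Let $H$ be the first nonzero Taylor term of $\log g$. By Lemma 6, its degree is $k=\omega+2$, and $\nabla^\omega\mathrm{Rm}(p)=\partial^\omega\mathrm{Rm}(H)$. Decompose $h=\sum_\iota h_\iota$ according to Lemma 5. This defines the components $T_l,V_l,S_l$. The component corresponding to $h_\iota$ has squared norm
$$(k-2)!\,k(k+1)\,2^kj!\,(\nu)_{l+j}\,\kappa\,\|h_\iota\|^2. \tag{9}$$

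We have $\gamma_r=\sigma\exp(r^kh+O(r^{k+1}))$ with trace-free exponent. Hence
$$r^2|A^\circ|^2=\tfrac14k^2r^{2k}|h|^2+O(r^{2k+1}).$$
By (2), $R=r^{k-2}\operatorname{div}\operatorname{div}h+O(r^{k-1})$. Thus (3) gives
$$\|F_l\|^2=\mu_l\|h_{\mathcal S_l}\|^2, \tag{10}$$
so $F_l=0$ exactly when $S_l=0$. By (2) and (5),
$$\langle R\rangle_r=-\frac14\sum_\iota(k^2+\alpha_\iota)\|h_\iota\|^2\,r^{2k-2}+O(r^{2k-1}). \tag{11}$$

Since $dv_{\gamma_r}=dv_\sigma$, every smooth function $\phi$ satisfies $\langle\Delta_g\phi\rangle_r=(\partial_r^2+\frac mr\partial_r)\langle\phi\rangle_r$. So $\Delta_g^{k-1}R(p)$ equals $4^{k-1}(k-1)!\,(\nu)_{k-1}$ times the coefficient of $r^{2k-2}$ in (11). Comparing with (9), each squared component of $\nabla^\omega\mathrm{Rm}(p)$ enters with coefficient
$$-\frac{2^{k-3}(k-1)}{k+1}\cdot\frac{(k^2+\alpha)\,(\nu)_{k-1}}{2k\,\kappa\,j!\,(\nu)_{l+j}}.$$
The first factor is $-c_\omega$. Inserting (4) and the values of $\kappa$ into the second gives $\rho^T_l$, $\rho^V_l$ and $\rho^S_l$. ∎

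**Proof of Corollary 2.** Every nonzero $H\in\mathcal H_k$ occurs, namely for $g=\exp H$ near $0$. The weights $\rho^T_l$ and $\rho^V_l$ are positive, and $\rho^S_l$ has the sign of $(n-1)k^2-(n-3)\lambda_l$. This gives (b).

There is no component $S_l$ if $\omega\le1$. Otherwise the largest $l$ is $\omega$, which gives the criterion in (a). Its second alternative is equivalent to
$$2\omega^2-(n^2-9n+10)\,\omega+4(n-1)>0.$$
For $4\le n\le7$ all coefficients are positive. For $n=8,9$ the discriminant is negative. For $n=10$ the left side is $2(\omega^2-10\omega+18)$. For $n\ge11$ its value at $\omega=2$ is $-2(n^2-11n+8)<0$. The remaining assertions of (a) follow.

In (c), all $S_l$ vanish. We have $\rho^V_l\ge1$ and $\rho^T_k=1$. For $1\le j\le(k-2)/2$ we have $\binom{\nu+k-1}j\ge\nu+k-1$, so $\rho^T_l\ge k/2>1$. This proves the inequalities.

Equality of $|\nabla^\omega W|$ and $|\nabla^\omega\mathrm{Rm}|$ at $p$ means that $\nabla^\omega\mathrm{Ric}(p)=0$. By Lemma 6, this happens exactly when $\alpha=\lambda_k$ on every nonzero component, that is, when $h\in\mathcal T_k$. In that case the first inequality is an equality too. ∎

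## 4. Proof of Theorem 3

The quadratic form in (5) vanishes on the spaces $\mathcal V_l$, so it cannot control the cubic error. We remove these directions by a diffeomorphism of the sphere. Combining a slice with the second variation is a classical method, used for example in [Y]. We need the following quantitative form.

**Proposition 7.** *There are $\eta_0,C>0$, depending only on $m$, with the following property. If $\gamma$ is a smooth metric on $\mathbb S^m$ with $\operatorname{vol}\gamma=\operatorname{vol}\sigma$ and $\|\gamma-\sigma\|_{C^{1,1/2}}\le\eta\le\eta_0$, then*
$$\overline{R_\gamma}-m(m-1)\le(K_n+C\eta)\operatorname{Var}_\gamma(R_\gamma).$$
*Here the mean and the variance are taken with respect to the normalized volume of $\gamma$.*

*Proof.* **Step 1: gauge fixing.** For a small tangent field $X\in C^{2,1/2}$, put $\Phi_X(x)=(x+X(x))/|x+X(x)|$ and $\sigma_X=\Phi_X^*\sigma$. The map $(X,\gamma)\mapsto\operatorname{div}_{\sigma_X}\gamma\in C^{0,1/2}$ is smooth. Its $X$-derivative at $(0,\sigma)$ is the self-adjoint elliptic operator $X\mapsto-\operatorname{div}\mathcal L_X\sigma$, whose kernel consists of the Killing fields.

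The implicit function theorem gives $X$ with $\|X\|_{C^{2,1/2}}\le C\eta$ such that $\operatorname{div}_{\sigma_X}\gamma=\sigma(K,\cdot)$ for some Killing field $K$. Pair this equation with $\Phi_X^*K$, which is Killing for $\sigma_X$, and integrate against $dv_{\sigma_X}$. The left side gives $0$, and the right side is at least $c\|K\|^2$ with $c>0$. So $K=0$.

The equation $\operatorname{div}_{\sigma_X}\gamma=0$ is elliptic in $X$, so $X$ is smooth. After replacing $\gamma$ by $(\Phi_X^{-1})^*\gamma$, we may assume
$$\gamma=\sigma+h,\qquad\operatorname{div}h=0,\qquad\|h\|_{C^1}\le C\eta .$$

**Step 2: decomposition.** Write
$$h=\tau+\mathcal L_Y\sigma+(\phi+a)\sigma,$$
where $\tau$ is trace-free and divergence-free, $Y$ is a vector field, $a$ is a constant, and $\phi$ contains only harmonics of degree at least $2$. This is possible because a first harmonic times $\sigma$ is a Lie derivative of $\sigma$.

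Since $\operatorname{div}\mathcal L_Y\sigma=-d\phi$, elliptic estimates give $\|\mathcal L_Y\sigma\|_{H^1}\le C\|\phi\|_{H^1}$. The volume constraint gives $m|a|=|\langle\operatorname{tr}h\rangle|\le C\eta\|h\|$.

For a function $\psi$ with harmonic components $\psi_l$, put
$$\|\psi\|_*^2=\sum_{l\ge2}\frac{\|\psi_l\|^2}{\lambda_l-m}.$$
Let $z=(m-1)(-\Delta-m)\phi$. Then $\|z\|_*\asymp\|\phi\|_{H^1}$, and so
$$\|h\|_{H^1}\le C\big(\|\tau\|_{H^1}+\|z\|_*\big). \tag{12}$$

**Step 3: the mean.** Let $E(\gamma)=\overline{R_\gamma}\,(\operatorname{vol}\gamma/\operatorname{vol}\sigma)^{2/m}$. The metric $\sigma$ is critical for $E$, and the Hessian annihilates $\mathcal L_Y\sigma$ and $a\sigma$. By the second variation formula [Be, §4.G], the quadratic Taylor term of $E$ is
$$-\tfrac14\big(\|\nabla\tau\|^2+2\|\tau\|^2\big)+\tfrac{(m-1)(m-2)}4\big(\|\nabla\phi\|^2-m\|\phi\|^2\big).$$
After integration by parts, the total scalar curvature has the form $\int\big(P(h)(\nabla h,\nabla h)+Q(h)\big)dv_\sigma$, with $P$ and $Q$ smooth in $h$. Hence the Taylor remainder of $E$ is $O(\|h\|_{C^0}\|h\|_{H^1}^2)$. Using (12), for small $\eta$ we get
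$$\overline{R_\gamma}-m(m-1)\le-\tfrac18\|\tau\|_{H^1}^2+\Big(\frac{m-2}{4(m-1)}+C\eta\Big)\|z\|_*^2. \tag{13}$$

**Step 4: the variance.** The linearized scalar curvature in the direction $h$ is $z-m(m-1)a$. The nonlinear remainder has the form $\operatorname{div}J+J_0$, with $|J|\le C|h||\nabla h|$ and $|J_0|\le C(|h|^2+|\nabla h|^2)$. Its $H^{-1}$ norm is therefore at most $C\eta\|h\|_{H^1}$. Thus $\|z\|_*\le\|R_\gamma\|_*+C\eta\|h\|_{H^1}$, and (12) gives
$$\|z\|_*^2\le(1+C\eta)\|R_\gamma\|_*^2+C\eta\|\tau\|_{H^1}^2 .$$
Since $\lambda_2-m=m+2$,
$$\|R_\gamma\|_*^2\le\frac{\operatorname{Var}_\sigma(R_\gamma)}{m+2}\le\frac{1+C\eta}{m+2}\operatorname{Var}_\gamma(R_\gamma).$$
Insert these bounds in (13), absorb the $\tau$ term, and note that $\frac{m-2}{4(m-1)(m+2)}=K_n$. ∎

**Proof of Theorem 3.** Rescale so that $r=1$. Hessian comparison gives $|A-I|\le C\delta$ on $\Sigma_1$. By the Gauss equation, the sectional curvatures of $\gamma_1$ are within $C\delta$ of $1$. Also $\operatorname{vol}\gamma_1=\operatorname{vol}\sigma$.

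We use a standard consequence of Cheeger–Gromov compactness [Pe]: metrics on $\mathbb S^m$ of this volume whose sectional curvatures tend uniformly to $1$ converge to $\sigma$ in $C^{1,1/2}$, modulo diffeomorphisms. So Proposition 7 applies to a pullback of $\gamma_1$, with $\eta\to0$ as $\delta\to0$. By (2),
$$\langle R\rangle_1+\langle|A^\circ|^2\rangle_1\le(K_n+C\eta)\operatorname{Var}_1\big(R+|A^\circ|^2\big).$$
Since $|A^\circ|\le C\delta$, the last variance is at most
$$(1+\delta)\operatorname{Var}_1(R)+(1+\delta^{-1})\langle|A^\circ|^4\rangle_1\le(1+\delta)\operatorname{Var}_1(R)+C\delta\langle|A^\circ|^2\rangle_1.$$
This proves the inequality.

For sharpness, take $g=dr^2+r^2\sigma\exp(s\chi(r)h)$ with $0\ne h\in\mathcal S_2$ and $\chi\in C_c^\infty(\frac12,\frac32)$, and let $s\to0$.

* If $\chi(1)=1$ and $\chi'(1)=0$, then $A^\circ=0$ on $\Sigma_1$. By (2)–(5), $\langle R\rangle_1/\operatorname{Var}_1(R)\to(m-2)\lambda_2/(4m\mu_2)=K_n$.
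* If $\chi(1)=0$ and $\chi'(1)=1$, then $R=-|A^\circ|^2=-s^2|h|^2/4$ on $\Sigma_1$, while $\operatorname{Var}_1(R)=O(s^4)$. ∎

## 5. Proof of Theorem 4

The Jacobian is positive, so we may replace $g$ by $\exp_p^*g$. In the notation of (1), the hypotheses say that $u\ge0$ and
$$Z:=f^2\big(R-R_f+|A^\circ|^2\big)\ge0.$$
Let $r_0\ge0$ be maximal such that $g=g_f$ on $B_{r_0}$, and suppose that $r_0<\varrho$.

Introduce $t$ by $dt=dr/f$. Dots denote $t$-derivatives, and primes still denote $r$-derivatives. Let $t_0$ correspond to $r_0$, with $t_0=-\infty$ if $r_0=0$. As $t\downarrow t_0$, the quantities $u$, $Z$ and $\gamma-\sigma$ tend to zero together with all their $t$- and angular derivatives. If $t_0=-\infty$, they are $O(e^{2t})$.

Given a small $\eta>0$, choose $t_1>t_0$ so that their $C^4$ norms on $(t_0,t_1]\times\mathbb S^m$ are at most $\eta$. The constants below do not depend on $\eta$.

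Equation (1) reads
$$e^{-2u/m}R_\gamma-m(m-1)=Z+2\ddot u+2mf'\dot u+\tfrac nm\dot u^2.$$
Put $Lu=2\ddot u+2mf'\dot u+2(m-1)u$. Then
$$R_\gamma-m(m-1)=Z+Lu+O(Z^2+u^2+\dot u^2+\ddot u^2).$$
By Proposition 7, the average of the left side is at most a constant times the average of its square. Since $0\le Z\le\eta$, we can absorb $Z^2$ and obtain
$$\tfrac12\langle Z\rangle+L\langle u\rangle\le C\langle u^2+\dot u^2+\ddot u^2\rangle. \tag{14}$$

Multiply by $w=(t_1-t)^2$ and integrate over $(t_0,t_1)$. In the integrations by parts below, all boundary terms vanish. At $t_1$ this is because $w=\dot w=0$, and at $t_0$ it follows from the vanishing or exponential decay noted above.

On the left, $\int wL\langle u\rangle=\int\Lambda\langle u\rangle$, where
$$\Lambda=4+4mf'(t_1-t)+\big(2(m-1)-2mff''\big)(t_1-t)^2 .$$
After decreasing $t_1$, we have $\Lambda\ge1+w$. If $t_0$ is finite, this holds because $t_1-t_0$ is small. If $t_0=-\infty$, it holds because $f'\to1$ and $ff''\to0$ as $r\to0$.

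On the right, along each ray,
$$\int w\,(u^2+\dot u^2+\ddot u^2)=\int u\,\big(wu-\partial_t(w\dot u)+\partial_t^2(w\ddot u)\big)\le C\eta\int(1+w)\,u ,$$
where the last step uses $u\ge0$. Thus (14) gives
$$\tfrac12\int w\langle Z\rangle+(1-C\eta)\int(1+w)\langle u\rangle\le0 .$$
For small $\eta$, it follows that $u=0$ and $Z=0$ on $(t_0,t_1)\times\mathbb S^m$. Then $A^\circ=0$, so $\gamma$ is independent of $t$ and equals $\sigma$. Hence $g=g_f$ on a ball larger than $B_{r_0}$, a contradiction. ∎

## 6. The local case of the Hebey–Vaugon conjecture

The main application of Aubin's theorem in [M3] is the following statement, asserted in [M2] on the basis of [M1]. Let $Y_n$ be the Yamabe constant of the round $n$-sphere.

**Theorem 8.** *Let $M$ be closed and let $G$ be a group of isometries. Suppose that the orbit $Gp$ is finite and that $\omega\le(n-6)/2$. Then some $G$-invariant metric $\tilde g$ conformal to $g$ satisfies*
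$$\operatorname{vol}(\tilde g)^{-\frac{n-2}n}\int_MR_{\tilde g}\,dv_{\tilde g}<Y_n\,|Gp|^{2/n}.$$

The arXiv version of [M1] uses, for the coefficient of $r^{2k-2}$ in $\langle R\rangle_r$, the expression
$$\tfrac12\langle\nabla^ah^{bc}\nabla_bh_{ac}\rangle-\tfrac14\|\nabla h\|^2-\tfrac{k^2}4\|h\|^2 .$$
By (11), a term $+\frac{n-2}2\|h\|^2$ is missing. One can also see this by testing the expression against the Lee–Parker identity. With the term restored, the test functions of [M1, M2] do not always suffice, as the final remark shows.

We therefore give a proof. For trivial $G$ the result is known from Brendle's test functions [Br], and the idea of correcting the bubble by solving the linearized equation comes from [Br, KMS].

*Proof.* By [HV] (see [M3, Lemma 2]), a $G$-invariant conformal change achieves $\det g=1+O(r^n)$ at $p$. It suffices to find a nonnegative function with Yamabe quotient below $Y_n$ that is supported near $p$ and invariant under the stabilizer of $p$. We then sum its translates over the orbit and add a small positive constant.

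Put $r=\epsilon e^t$ and $U=(\cosh t)^{-(n-2)/2}$, and fix a radial cutoff $\chi$ with small support, equal to $1$ near $p$. Consider
$$\varphi=\chi(r)\,r^{-(n-2)/2}\,U(t)\Big(1+\epsilon^k\sum_lw_l(t)F_l\Big).$$
The $F_l$ are invariant under the stabilizer, so $\varphi$ is too. For the $w_l$ chosen below, truncating $\log g$ at degree $n-1$ changes the quotient by $O(\epsilon^{n-2})$. So we may assume $\det g=1$. The cutoff also contributes $O(\epsilon^{n-2})$.

We compute in the conformal metric $r^{-2}g=dt^2+\gamma$, whose scalar curvature is $m(m-1)+r^2R$. Let $(\cdot,\cdot)$ be the inner product of $L^2(\mathbb R,U^2dt)$, and put
$$a=\frac{4m}{m-1},\qquad \xi=e^{kt},\qquad D=-\partial_t^2+(m-1)\tanh t\,\partial_t,\qquad L_l=D+\lambda_l-n\operatorname{sech}^2t .$$
Then $(Dw,w)=(\dot w,\dot w)$, and the bubble satisfies $-a\ddot U+m(m-1)U=nm\,U\operatorname{sech}^2t$.

**Case $2k<n-2$.** Take $w_l\in C_c^\infty(\mathbb R)$. Expand the quotient using $\langle F_l\rangle=0$, $r^2R=r^k\sum F_l+O(r^{k+1})$ and (11). The result is $Y_n+c\,\epsilon^{2k}\mathcal J+o(\epsilon^{2k})$, where $c>0$ and
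$$\mathcal J=\sum_l\|F_l\|^2\big[a(L_lw_l,w_l)+2(\xi,w_l)\big]-\frac{(\xi,\xi)}4\sum_\iota(k^2+\alpha_\iota)\|h_\iota\|^2 . \tag{15}$$
Nonzero components in $\mathcal T_l$ or $\mathcal V_l$ contribute negatively.

Consider a nonzero component in $\mathcal S_l$, and write $\lambda=\lambda_l$. Let $B=\partial_t-m\tanh t$. Its adjoint is $B^*=-\partial_t-\tanh t$, and direct calculation gives
$$L_l=BB^*+\lambda-m,\qquad B^*B=D+m,\qquad(D+mk^2)\xi=-(m-1)k\,B^*\xi .$$
After conjugation by $U$, the operators $L_l$ and $D+\lambda$ are Schrödinger operators with positive lower bounds, and their potentials have bounded derivatives of all orders. They are therefore invertible on $\{w:Uw\in H^s(\mathbb R)\text{ for all }s\}$. This space contains $\xi$ and is preserved by $B$ and $B^*$.

The infimum of the square bracket in (15) over $C_c^\infty$ is $-(\xi,L_l^{-1}\xi)/a$. By (4) and (10), the total contribution of our component can be made negative provided that
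$$\frac{(\xi,L_l^{-1}\xi)}{(\xi,\xi)}>\Theta:=\frac{m\big((m-2)\lambda-mk^2\big)}{(m-1)^2\lambda(\lambda-m)}. \tag{16}$$

To prove (16), put $\beta=mk^2-\lambda>0$ and use the identities
$$(\lambda-m)L_l^{-1}=1-B(D+\lambda)^{-1}B^*,$$
$$(D+mk^2)^2(D+\lambda)^{-1}=D+\lambda+2\beta+\beta^2(D+\lambda)^{-1}.$$
Since $D\ge0$ and $(D\xi,\xi)=k^2(\xi,\xi)>0$, we have $(\xi,(D+\lambda)^{-1}\xi)<(\xi,\xi)/\lambda$. Hence
$$(\lambda-m)\frac{(\xi,L_l^{-1}\xi)}{(\xi,\xi)}>1-\frac{k^2+(\lambda+\beta)^2/\lambda}{(m-1)^2k^2}=1-\frac{\lambda+m^2k^2}{(m-1)^2\lambda}=(\lambda-m)\Theta .$$
So $\mathcal J<0$ for suitable $w_l$.

**Case $2k=n-2$.** Take $w_l=-\xi/(a(\lambda_l+k^2))$. Then $\varphi\ge0$ if $\chi$ has small support. Now $U^2\xi^2$ tends to a positive constant as $t\to\infty$. The same expansion gives $Y_n+c\,\epsilon^{2k}\log(1/\epsilon)\,\mathcal J'+O(\epsilon^{2k})$, where $c>0$ and
$$\mathcal J'=-\sum_l\frac{\|F_l\|^2}{a(\lambda_l+k^2)}-\frac14\sum_\iota(k^2+\alpha_\iota)\|h_\iota\|^2 .$$
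A nonzero $\mathcal S_l$ component contributes negatively if $(\lambda+k^2)^{-1}>\Theta$. Since $m-1=2k$, this follows from
$$(m-1)^2\lambda(\lambda-m)-m\big((m-2)\lambda-mk^2\big)(\lambda+k^2)=(mk^2-\lambda)^2>0 .$$
So $\mathcal J'<0$. In both cases the quotient is below $Y_n$ for small $\epsilon$. ∎

**Remark.** The test functions of [M1, M2] correspond to taking $w_l$ proportional to $\xi$. For $h\in\mathcal S_l$ with $\Theta>0$ and $2k<n-2$, such a choice can make $\mathcal J$ negative only if
$$\frac{(L_l\xi,\xi)}{(\xi,\xi)}=\lambda_l+k^2-\frac{n\big((n-2)^2-4k^2\big)}{(n-1)(n-2)}<\frac1\Theta .$$
For $n=25$ and $\omega=l=3$, the left side is $83.57\ldots$ and the right side is $83.18\ldots$. A different radial profile is therefore needed.
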